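\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ACF}{\mathrm{ACF}_0}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fN}{\mathfrak{N}}

\begin{document}
\title{Colored Fields and the Interpretation of Finite Covers in Strongly Minimal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasson proved that every structure of finite Morley rank with the definable multiplicity property (DMP) is interpretable in a strongly minimal set. We study what happens without the DMP. For a finite group $G$, we show that all $G$-covers of strongly minimal theories with the DMP are interpretable in strongly minimal sets if and only if $G$ is nilpotent. In particular there is an almost strongly minimal theory of Morley rank $3$ which is not interpretable in any strongly minimal theory. We also construct an uncountably categorical theory of Morley rank $2$ which is not interpretable in any almost strongly minimal theory. The interpretations and the rank $2$ example are built from a field with colored points whose pre-dimension is non-negative.
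\\
\textit{Keywords:} Strongly Minimal Sets; Colored Fields; Pre-dimension; Finite Covers; Definable Multiplicity Property; Uncountable Categoricity.
\\
\textit{AMS Subject Classification 2020} 03C45, 03C35.
\end{abstract}

\section{Introduction}
One way to measure the complexity of strongly minimal sets is to ask which structures they interpret. The amalgamation method with which Hrushovski refuted Zilber's conjecture \cite{Hr93} shows that this class is very large. Our purpose is to show that it does not contain all uncountably categorical structures, and to find its exact boundary within a natural family of finite covers.

Two lines of earlier work meet here.

The first supplies our method. In the black fields of Poizat \cite{Po99} and Baldwin and Holland \cite{BH00}, points of an algebraically closed field are colored, subject to the rule that a finite set has few colored points compared with its transcendence degree. Jalili, Pourmahdian and Khani \cite{JPK22} develop this over geometric theories, with the pre-dimension $\dim(A)-\alpha|p(A)|$, and derive model-theoretic tameness from its non-negativity. We take over this idea, with $\alpha=1$ and with colored points in the plane, and use it to produce definable functions whose values rarely coincide. We need the collapsed form of the construction, which comes from Hrushovski's fusion theorem \cite{Hr92}; no theorem of \cite{JPK22} is used.

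The second supplies our problem. Hasson \cite{Has07} proved that every structure of finite Morley rank with the DMP has a rank and degree preserving interpretation in a strongly minimal set, and Ziegler \cite{Zi08} extended the fusion theorem to such structures. The DMP can fail even in strongly minimal sets \cite{Hr92,HH07}. Hasson showed that a weakening of it is necessary. He also constructed an almost strongly minimal structure which has the DMP in no rank preserving expansion, and asked whether it is interpretable in a strongly minimal set. Behind this lies a general question which, as far as we know, has remained open in both of its forms.
\begin{quote}
Is every almost strongly minimal theory, or even every uncountably categorical theory, interpretable in a strongly minimal theory?
\end{quote}

We answer both forms negatively. To state the results, fix a finite group $G$. A \textit{$G$-cover} of a strongly minimal structure $M$ is a $G$-torsor over a definable subset of $M^r$, with any further relations which induce no new structure on $M$. Every $G$-cover is almost strongly minimal.

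\begin{thmA}
For a finite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is nilpotent.
\item Every $G$-cover of a strongly minimal theory with the DMP has a rank preserving interpretation in a strongly minimal theory.
\item Every $G$-cover of $\ACF$ is interpretable in a strongly minimal theory.
\end{enumerate}
Moreover, some $S_3$-cover of $\ACF$ of Morley rank $3$ is not interpretable in any strongly minimal theory.
\end{thmA}

\begin{thmB}
There is an uncountably categorical theory of Morley rank $2$ which is not interpretable in any almost strongly minimal theory.
\end{thmB}

The negative statements exclude all interpretations, whether or not they preserve rank or degree. The rank in Theorem B is optimal, since an uncountably categorical theory of rank $1$ is almost strongly minimal. The positive part of Theorem A applies to structures which have the DMP in no finite rank expansion (Remark \ref{rem:nodmp}), so it lies beyond the theorems of Hasson and Ziegler. We have not checked whether Hasson's own structure is covered by it, and we make no claim about that particular example.

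For the positive part we spread each fibre of the cover over several fibres of a new cover of rank $1$, as in a homomorphic secret sharing scheme \cite{Be87}. The schemes come from the cube groups of Host and Kra \cite{HK05}, and the pre-dimension inequality ensures that the shares of different fibres do not interfere. For the negative part we use covers which split over infinitely many members of a definable family, in the spirit of Hrushovski's example of failure of the DMP \cite{Hr92}. A count of generic linear sections shows that such a cover cannot be internal to its field. This count imitates the classical description of the multiplicity of a point on a variety; for the related use of very ample families in strongly minimal sets see \cite{CH22}.

Section 2 fixes the setting and proves the property of colored fields that we need. Section 3 constructs the interpretations of nilpotent covers. Section 4 contains the obstructions and completes the proofs of both theorems.

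\section{Colored Fields}
\subsection{Setting, Conventions and Background}
Languages are countable and have finitely many sorts. Definable sets may use parameters and imaginary sorts, and $\acl$ and $\dcl$ are taken in $M^{\mathrm{eq}}$. We write $\rk$ for Morley rank, and ``degree'' means Morley degree. A definable subset of a set of degree $1$ is \textit{generic} if it has full rank. Monster models are saturated and strongly homogeneous in each reduct. We write $[t]=\{1,\dots,t\}$.

A theory $T$ is \textit{interpretable} in $T'$ if some model of $T$ has its sorts and basic relations definable in a model of $T'$. The interpretation is \textit{rank preserving} if every $T$-definable set has the same rank in both theories. A theory is \textit{almost strongly minimal} if, after naming parameters, each model is algebraic over a fixed strongly minimal set. A theory of finite Morley rank has the \textit{DMP} if rank and degree are definable in definable families.

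\begin{fact}[\cite{Hr92}; see also \cite{BMZ07,Zi08}]\label{fact:fusion}
Let $T_1,T_2$ be strongly minimal theories with the DMP in disjoint languages, with dimension functions $\dim_1,\dim_2$. Then $T_1\cup T_2$ has a strongly minimal completion with the DMP, in whose models every finite set $X$ satisfies
\[
|X|\leqslant \dim_1(X)+\dim_2(X).
\]
\end{fact}

\begin{fact}[\cite{Pi96,Po01,Wa01}]\label{fact:rank}
Let $K$ be an infinite field definable in a structure $\fN$ of finite Morley rank.
\begin{enumerate}
\item Each $K^m$ has degree $1$. If $K$ has characteristic $0$, then $(K,+)$ has no proper non-trivial definable subgroup.
\item The stabilizer in $(K,+)$ of a global type $p$ in $K$ is a definable subgroup of rank at most $\rk(p)$.
\item $K$ is stably embedded, and its induced structure eliminates imaginaries.
\item If $\fN$ is almost strongly minimal, then rank is additive and definable in $\fN^{\mathrm{eq}}$, the quantifier $\exists^\infty$ is eliminated, and after naming parameters $\fN^{\mathrm{eq}}\subseteq\acl(K)$.
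\end{enumerate}
\end{fact}

A \textit{$G$-torsor} over $Y$ is a surjection $C\to Y$ with a free right action of $G$ on $C$ whose orbits are the fibres $C_y$. For $Z\subseteq Y$ we write $C|_Z$ for the part over $Z$. An equivariant bijection between two fibres is determined by the image of one point, and this image is arbitrary.

\begin{dfn}\label{def:cover}
Let $T_0$ be strongly minimal. A \textit{$G$-cover} of $T_0$ is the complete theory of a two-sorted structure $(M,C)$, possibly with further relations, such that
\begin{enumerate}
\item $M\models T_0$, and $C$ is a $\emptyset$-definable $G$-torsor over some $Y\subseteq M^r$ with $r\geqslant1$;
\item in every model, each definable subset of $M^n$ is definable with parameters in the language of $T_0$.
\end{enumerate}
\end{dfn}

\subsection{The Pre-dimension and Private Values}
Fix $r,t\geqslant 1$. Consider the theory of infinite sets with a free action of the free group on generators $\tau_{j,i}$, where $j\in[t]$ and $0\leqslant i\leqslant r$. By quantifier elimination it is strongly minimal and has the DMP, and the dimension of a finite set is the number of orbits it meets. Let $T_{r,t}$ be its fusion with $\ACF$, given by Fact \ref{fact:fusion}.

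\begin{dfn}
A \textit{colored field} is a model $K$ of $T_{r,t}$. A point of $K^2$ is \textit{colored} if it has the form $(x,\tau_{j,i}(x))$. For a finite set $E$ of colored points put
\[
\delta(E)=\td(E)-|E|,
\]
where $\td(E)$ is the transcendence degree of the set of all coordinates.
\end{dfn}

Note that a colored point determines its pair $(j,i)$, because the action is free.

\begin{lem}\label{lem:predim}
Let $K_0\prec K$ be colored fields and $E$ a finite set of colored points of $K$. Then $\delta(E)\geqslant0$. If no point of $E$ lies in $K_0^2$, then $\td(E/K_0)\geqslant|E|$.
\end{lem}
\begin{proof}
Let $X$ be the set of coordinates of $E$. As the Cayley graph of a free group is a tree, $E$ is the edge set of a forest on $X$. So $X$ meets at most $|X|-|E|$ orbits, and Fact \ref{fact:fusion} gives $\td(X)\geqslant |E|$.

If $E$ avoids $K_0^2$, then $X$ is disjoint from $K_0$. Suppose that $\td(X/B)\leqslant|E|-1$ for a finite $B\subseteq K_0$. In an elementary extension take $n$ conjugates of $E$ which are independent over $K_0$. They are pairwise disjoint, so the first assertion gives $n|E|\leqslant |B|+n(|E|-1)$. This fails for $n>|B|$.
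\end{proof}

\begin{dfn}
For $y=(y_1,\dots,y_r)\in K^r$ and $j\in[t]$ put
\[
\lambda_j(y)=\sum_{i=1}^r j^{\,i-1}y_i,\qquad
f_j(y)=\tau_{j,0}(\lambda_j(y))+\sum_{i=1}^r y_i\,\tau_{j,i}(\lambda_j(y)).
\]
Let $K_0\prec K$ and $y\in S\subseteq K^r$. An index $j$ is \textit{private} for $y$ in $S$ if $f_j(y)\notin K_0$ and $f_j(y)\neq f_{j'}(y')$ for every pair $(y',j')\in S\times[t]$ other than $(y,j)$.
\end{dfn}

It is essential that the bound in the next proposition does not depend on $t$.

\begin{prop}\label{prop:private}
Let $K_0\prec K$ be colored fields and let $S\subseteq K^r\setminus K_0^r$ be finite and non-empty. Then for some $y\in S$, fewer than $3r$ indices fail to be private for $y$ in $S$.
\end{prop}
\begin{proof}
Let $F$ be the field generated over $K_0$ by the coordinates of $S$, and let $\rho=\td(F/K_0)$. Put
\[
W=\{(j,\lambda_j(y)):\ y\in S,\ j\in[t],\ \lambda_j(y)\notin K_0\}.
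\]
For $w=(j,x)\in W$ and $0\leqslant i\leqslant r$ let $\xi_{w,i}=\tau_{j,i}(x)$. Let $\mathcal R$ be the $F$-vector space of families $(a_{w,i})$ with $\sum a_{w,i}\xi_{w,i}\in F$. The points $(x,\xi_{w,i})$ are distinct colored points outside $K_0^2$. So by Lemma \ref{lem:predim},
\[
(r+1)|W|\leqslant\td(F(\xi)/K_0)\leqslant \rho+(r+1)|W|-\dim_F\mathcal R,
\]
that is, $\dim_F\mathcal R\leqslant\rho$.

Call an element of $\mathcal R$ \textit{short} if its non-zero entries involve at most two members of $W$. Call $w\in W$ \textit{bad} if it is involved in a short element. The span of the short elements has a basis of short elements, and every bad $w$ is involved in a member of this basis. Hence at most $2\rho$ members of $W$ are bad.

\paragraph{Claim.} If $w=(j,\lambda_j(y))$ lies in $W$ and is not bad, then $j$ is private for $y$.

We have $f_j(y)=\xi_{w,0}+\sum_i y_i\xi_{w,i}$. This is not in $F$, since $w$ is not bad. Suppose that $f_j(y)=f_{j'}(y')$ with $(y',j')\neq(y,j)$. If $\lambda_{j'}(y')\in K_0$, then $f_{j'}(y')\in F$, which is impossible. So $w'=(j',\lambda_{j'}(y'))\in W$. If $w'\neq w$, the equation gives a short element with entry $1$ at $(w,0)$. If $w'=w$, then $j'=j$ and $y'\neq y$, and the equation reads $\sum_i(y_i-y'_i)\xi_{w,i}=0$. In both cases $w$ is bad. This proves the claim.

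\medskip
Choose a maximal sequence $y^1,\dots,y^m$ in $S$ such that no $y^l$ is algebraic over $F_l=K_0(y^1,\dots,y^{l-1})$. Then $m\geqslant 1$ and $\rho\leqslant mr$. Any $r$ of the forms $\lambda_j$ are linearly independent over $\mathbb Q$, so at most $r-1$ of the elements $\lambda_j(y^l)$ are algebraic over $F_l$. Let $W_l\subseteq W$ consist of the pairs $(j,\lambda_j(y^l))$ for the remaining $j$. The sets $W_l$ are pairwise disjoint, so one of them has at most $2\rho/m\leqslant2r$ bad members. By the claim, at most $(r-1)+2r$ indices fail to be private for the corresponding $y^l$.
\end{proof}

\section{Nilpotent Covers and their Interpretation}
\subsection{Two Auxiliary Lemmas}
The group in the first lemma is a Host--Kra cube group \cite{HK05} for a stretched lower central series; compare \cite[Appendix E]{GT10}. We include the proof.

\begin{lem}\label{lem:cube}
Let $G$ be a finite nilpotent group and $c\geqslant1$. There are $t\geqslant c$ and a subgroup $\Sigma$ of $G^{\{0,\dots,t\}}$ such that
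\begin{enumerate}
\item the projection of $\Sigma$ to any set of at most $c$ coordinates is onto;
\item an element of $\Sigma$ which is trivial at $1,\dots,t$ is trivial at $0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G=\gamma_1(G)\supseteq\gamma_2(G)\supseteq\cdots$ be the lower central series, and choose $s\geqslant1$ with $\gamma_{s+1}(G)=1$. Put $G_0=G$, $G_i=\gamma_{\lceil i/c\rceil}(G)$ for $i\geqslant1$, and $k=cs+1$. Then $[G_i,G_j]\subseteq G_{i+j}$, $G_c=G$ and $G_k=1$.

We index the coordinates by the subsets of $[k]$, with $[k]$ itself in the role of $0$. For $I\subseteq[k]$ and $g\in G$, let $g^I$ take the value $g$ at each $J\supseteq I$ and the value $1$ elsewhere. List the subsets as $I_1,\dots,I_{2^k}$ in order of non-decreasing size. Let $\Sigma_a$ be generated by the elements $g^{I_b}$ with $b\geqslant a$ and $g\in G_{|I_b|}$, and put $\Sigma=\Sigma_1$.

Since $[g^I,h^J]=[g,h]^{I\cup J}$, each $\Sigma_a$ is normal in $\Sigma$. So for $a<2^k$ every element of $\Sigma_a$ has the form $g^{I_a}z$ with $z\in\Sigma_{a+1}$. No later set is contained in $I_a$, so the value of this element at $I_a$ is $g$. By induction, an element of $\Sigma$ which is trivial at all proper subsets of $[k]$ lies in $\Sigma_{2^k}$. This group is trivial because $G_k=1$, which proves 2.

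For 1, let $J_1,\dots,J_c$ be distinct subsets in order of non-decreasing size. Given $i$, pick a point of $J_i\setminus J_j$ for each $j<i$, and let $I$ be the set of these points. As $|I|<c$, we have $g^I\in\Sigma$ for all $g\in G$. This element is trivial at $J_1,\dots,J_{i-1}$ and equals $g$ at $J_i$. Multiplying such elements for $i=1,\dots,c$ in turn produces any prescribed values.
\end{proof}

\begin{lem}\label{lem:basechange}
Let $T$ be a $G$-cover of $T_0$. Let $T_1\supseteq T_0$ be a strongly minimal theory whose language meets that of $T$ only in the language of $T_0$. Then $T\cup T_1$ is consistent, where $T_1$ is read on the sort $M$, and $M$ is strongly minimal in each completion.
\end{lem}
\begin{proof}
Consistency follows from Robinson's joint consistency theorem. Let $(M,C)$ be a monster model of a completion, $(M_0,C_0)$ a small elementary submodel, and $x,x'\in M\setminus M_0$. Take an automorphism $\sigma$ of $M$, as a model of $T_1$, which fixes $M_0$ and sends $x$ to $x'$.

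Apply Definition \ref{def:cover} in $(M_0,C_0)$. It shows that every formula of $T$ over $M_0C_0$ with free variables in the sort $M$ is equivalent to a formula of $T_0$ over $M_0$. So $\sigma\cup\mathrm{id}_{C_0}$ is elementary in the language of $T$. It extends to an elementary permutation of its algebraic closure, which is all of $(M,C)$. This permutation respects both languages, so $x$ and $x'$ have the same type over $M_0C_0$.
\end{proof}

\subsection{The Strongly Minimal Set}
\begin{thm}\label{thm:positive}
Let $G$ be a finite nilpotent group and $T_0$ a strongly minimal theory with the DMP. Every $G$-cover $T$ of $T_0$ has a rank preserving interpretation in a strongly minimal theory.
\end{thm}
\begin{proof}
Let the torsor be $C\to Y\subseteq M^r$. Take $t$ and $\Sigma$ from Lemma \ref{lem:cube} with $c=3r+1$. Fuse $T_0$ with $T_{r,t}$ and apply Lemma \ref{lem:basechange}. We obtain an expansion $(K,C)$ of a model of $T$ in which the base sort, now called $K$, is strongly minimal and carries the structure of a colored field.

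Add a new sort $D$ which is a $G$-torsor over $K$. For each $y\in Y$ choose one orbit $R_y$ of $\Sigma$ acting coordinatewise on
\[
C_y\times D_{f_1(y)}\times\dots\times D_{f_t(y)}.
\]
Add the relation $R=\bigcup_y R_y$ to the language, and pass to a monster model $(K,C,D)$ of the resulting theory.

\paragraph{Claim.} The sort $D$ is strongly minimal.

Let $(K_0,C_0,D_0)$ be a small elementary submodel and $d,d'\in D\setminus D_0$. The fibres are finite, so $d$ and $d'$ lie over points $x_0,x_0'\notin K_0$. Since $K$ is strongly minimal in the reduct $(K,C)$, this reduct has an automorphism $\sigma$ over $K_0C_0$ with $\sigma(x_0)=x_0'$. It suffices to extend $\sigma$ to $D$ so that it fixes $D_0$ and sends $d$ to $d'$.

Consider the families $\alpha=(\alpha_x)_{x\in K}$ of equivariant bijections $\alpha_x:D_x\to D_{\sigma(x)}$ such that $\alpha_x=\mathrm{id}$ for $x\in K_0$ and $\alpha_{x_0}(d)=d'$. We need one which satisfies, for every $y\in Y$, the condition
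\[
(\sigma,\alpha_{f_1(y)},\dots,\alpha_{f_t(y)})\ \text{ maps }R_y\text{ onto }R_{\sigma(y)}.\tag{$*_y$}
\]
This is automatic for $y\in K_0^r$. There are finitely many choices for each $\alpha_x$, and each condition involves finitely many $x$. So by compactness it is enough to satisfy $(*_y)$ for all $y$ in a given finite set $S\subseteq Y\setminus K_0^r$. We use induction on $|S|$.

Take $y\in S$ as in Proposition \ref{prop:private}. Let $J$ be the set of indices $j$ which are private for $y$ in $S$ and satisfy $f_j(y)\neq x_0$. At most $3r$ indices lie outside $J$. Let $\alpha$ be a solution for $S\setminus\{y\}$. We may change the maps $\alpha_{f_j(y)}$, $j\in J$, independently of one another, without affecting any other requirement.

Fix $(b,d_1,\dots,d_t)\in R_y$. By equivariance, $(*_y)$ holds as soon as the image of this one tuple lies in $R_{\sigma(y)}$. By Lemma \ref{lem:cube}(1) there is $(b',d_1',\dots,d_t')\in R_{\sigma(y)}$ with $b'=\sigma(b)$ and $d'_j=\alpha_{f_j(y)}(d_j)$ for all $j\notin J$. For $j\in J$, redefine $\alpha_{f_j(y)}$ so that it sends $d_j$ to $d'_j$. Now $(*_y)$ holds, and the claim is proved.

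\medskip
We have $K=D/G$. By Lemma \ref{lem:cube}, every $b\in C_y$ is the first entry of a tuple in $R_y$, and it is determined by $y$ and the other entries. So $C$ is the image of a $\emptyset$-definable subset of $K^r\times D^t$ under a $\emptyset$-definable function. Hence the strongly minimal structure induced on $D$ interprets $(K,C)$, and therefore $T$.

Finally, every $T$-definable set has a definable finite-to-one map onto a definable set in the base, and such maps preserve rank. The base has rank $1$ in both theories, and passing to a strongly minimal expansion does not change the ranks of its definable sets. So the interpretation is rank preserving.
\end{proof}

\section{Non-Interpretability}
\subsection{The Covers}
Let a finite group $G$ act freely on the right on a non-empty Zariski open subset $V$ of affine $d$-space, with all data defined over $\overline{\mathbb Q}$. Such a $V$ exists for every $G$: take the points of $\mathbb A^{|G|}$ with pairwise distinct coordinates, permuted by the regular representation. Let $\theta:V\to U=V/G$ be the quotient map, with $U$ viewed as a constructible subset of an affine space. For $K\models\ACF$ we identify $V$ and $U$ with their sets of $K$-points and put
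\[
Y=K\times K\times U.
\]
Points of $Y$ are written $y=(e,v,u)$.

\begin{dfn}
For $n\in\N$, let $\Theta_n$ be the $G$-torsor over $\{n\}\times K\times U$, definable in the field, whose fibre over $(n,v,u)$ is
\[
\begin{cases}
\theta^{-1}(u) & \text{if } v\in\{0,1,\dots,n\},\\
G & \text{otherwise.}
\end{cases}
\]
A \textit{$(G,V)$-structure} consists of a field $K\models\ACF$, a $G$-torsor $C$ over $Y$, and for each $n\in\N$ an isomorphism of torsors
\[
q_n:C|_{\{n\}\times K\times U}\to\Theta_n.
\]
We name the finitely many algebraic numbers needed to define $V$ and $\theta$.
\end{dfn}

The $(G,V)$-structures form a non-empty elementary class.

\begin{lem}\label{lem:lift}
Let $(K_0,C_0)\prec(K,C)$ be $(G,V)$-structures. Every automorphism $\sigma$ of the field $K$ over $K_0$ extends to an automorphism of $(K,C)$ fixing $C_0$. Consequently the theory of a $(G,V)$-structure is a $G$-cover of $\ACF$, and $C$ has rank $d+2$.
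\end{lem}
\begin{proof}
Over $e=n\in\N$ use $q_n^{-1}\sigma q_n$, which fixes the points of $C_0$. Over the other points of $Y$ with coordinates in $K_0$ use the identity. Over the remaining points use arbitrary equivariant bijections $C_y\to C_{\sigma(y)}$. If $(K,C)$ is a monster model, it follows that the field type of a tuple from $K$ over $K_0$ determines its type over $K_0C_0$. By compactness, no new structure is induced on $K$.
\end{proof}

\begin{rem}\label{rem:nodmp}
Let $G\neq1$, and suppose that a $(G,V)$-structure is interpreted in a structure of finite Morley rank. By Fact \ref{fact:rank}(1), $V$ and $U$ have degree $1$ there. So for $n,m\in\N$, the set $C|_{\{n\}\times\{m\}\times U}$ has degree $1$ if $m\leqslant n$ and degree $|G|$ if $m>n$. If degree were definable in this family, we would get the order property. Thus these structures have the DMP in no expansion of finite rank. For nilpotent $G$, Theorem \ref{thm:positive} nevertheless applies to them.
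\end{rem}

\subsection{Splitting and Internality}
Throughout this subsection, $\fN$ is a monster model of an almost strongly minimal theory in which a $(G,V)$-structure $(K,C)$ is definable. We name a small elementary submodel, large enough that all the data are $\emptyset$-definable and $\fN^{\mathrm{eq}}\subseteq\acl(K)$. Ranks, degrees and generics are computed in $\fN$. The set $V$ is generic in $K^d$, so $V$, $U$, $K\times U$ and $Y$ have degree $1$.

\begin{lem}\label{lem:integers}
Every generic subset of $K$ contains infinitely many natural numbers.
\end{lem}
\begin{proof}
Passing to complements, we must show that a definable set $W\subseteq K$ containing all large natural numbers is generic. We may take $W$ of minimal rank and degree among such sets. The set $W\cap(W+1)$ is also such a set, so translation by $1$ permutes the finitely many global types of maximal rank in $W$. Some positive integer therefore stabilizes one of these types. By Fact \ref{fact:rank}(1) and (2), the stabilizer is $K$ and $\rk W=\rk K$.
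\end{proof}

We say that $C$ \textit{splits} over $Z\subseteq Y$ if some definable subset of $C$ meets every fibre over $Z$ in a non-empty proper subset.

\begin{lem}\label{lem:nosplit}\hfill
\begin{enumerate}
\item Let $(Z_w)$ be a definable family of generic subsets of $K\times U$. For all large $n\in\N$, the torsor $C$ splits over none of the sets $\{n\}\times Z_w$.
\item $C$ has degree $1$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $E_w$ be the set of $v\in K$ such that $\{u:(v,u)\in Z_w\}$ is generic in $U$. The sets $E_w$ form a definable family of generic subsets of $K$. By Lemma \ref{lem:integers} and saturation, there is $n_0$ such that every $E_w$ meets $\{0,\dots,n_0\}$.

Suppose that $n\geqslant n_0$ and $C$ splits over $\{n\}\times Z_w$. Choose $m\in E_w\cap\{0,\dots,n\}$, restrict to $v=m$, and apply $q_n$. We obtain a definable subset of $V$ which meets the fibres of $\theta$ over a generic subset of $U$ in non-empty proper subsets. This set and its complement both have full rank, although $V$ has degree $1$.

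2. Otherwise $C$ has two disjoint definable subsets of full rank. Both project onto generic subsets of $Y$, so $C$ splits over a generic $Z\subseteq Y$. The fibre $Z_e\subseteq K\times U$ is generic for a generic set of $e$, and hence for infinitely many $e\in\N$. This contradicts 1.
\end{proof}

The next lemma is where the field operations are used geometrically.

\begin{lem}\label{lem:count}
Fix $N$ and $k$. To each definable $X\subseteq K^N$ of rank at most $k$ and each $a\in K^N$ one can assign $\nu(X,a)\in\N$ with the following properties.
\begin{enumerate}
\item On any definable family of pairs $(X,a)$, the function $\nu$ takes finitely many values, each on a definable set.
\item $\nu$ is additive on disjoint unions, and $\nu(X,a)=0$ if $\rk X<k$.
\item $\nu$ is unchanged when the same permutation of coordinates is applied to $X$ and to $a$.
\item If $X$ is $B$-definable and $\rk(a/B)=k$, then
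\[
\nu(X,a)=\mathrm{d}(X)-\mathbf 1_X(a),
\]
where the integer $\mathrm{d}(X)$ depends only on $X$ and is invariant under permutations of coordinates.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho=\rk K$ and choose $h\geqslant1$ with $h\rho\geqslant k$. Fix a $\emptyset$-definable $S\subseteq K^h$ of rank $h\rho-k$ and degree $1$. The set $\Omega=K^{h\times N}\times S$ has degree $1$. Let $X$ be $B$-definable, let $\omega=(A,s)$ be generic in $\Omega$ over $Ba$, and put
\[
\nu(X,a)=\big|\{x\in X\setminus\{a\}:\ A(x-a)+s\in S\}\big|.
\]
For fixed $x\neq a$, the linear map $A\mapsto A(x-a)$ is onto $K^h$. So the pairs $(A,s)\in\Omega$ with $A(x-a)+s\in S$ form a set of rank $\rk\Omega-k$. For each $x$ that is counted, additivity of rank gives
\[
\rk\Omega+\rk(x/Ba\omega)=\rk(x\omega/Ba)\leqslant\rk(x/Ba)+\rk\Omega-k.
\]
Thus $\rk(x/Ba)=k$ and $x\in\acl(Ba\omega)$. This shows that $\nu$ is finite, and proves 2. Item 1 follows from definability of rank and compactness. Item 3 holds because permuting the columns of $A$ preserves genericity.

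For 4, put $b=s-Aa$ and $\Pi=\{x:Ax+b\in S\}$, so that $a\in\Pi$. Choose a $B$-definable set $X'\ni a$ of rank $k$. We have just seen that $X'\cap\Pi$ is finite, so $a\in\acl(BAb)$. Hence
\[
\rk(Ab/B)=\rk(aAs/B)=k+hN\rho+(h\rho-k)=(hN+h)\rho.
\]
So $(A,b)$ is generic in $K^{hN+h}$ over $B$. It follows that $\mathrm d(X)=|X\cap\Pi|$ depends only on $X$ and is invariant under permutations of coordinates. The formula in 4 is now immediate.
\end{proof}

For a normal subgroup $H$ of $G$, the quotient $C/H$ is a $G/H$-torsor over $Y$.

\begin{prop}\label{prop:notinternal}
Let $H$ be a proper normal subgroup of $G$, and let $y=(e,v,u)$ be generic in $Y$. Then no point of $C_y/H$ lies in $\dcl(K\cup\acl(e))$.
\end{prop}
\begin{proof}
Write $\bar G=G/H$ and $\bar C=C/H$. Suppose that one point of $\bar C_y$, and hence every point, lies in $\dcl(Kw)$, where $w$ is a finite tuple from $\acl(e)$ with first entry $e$. Write such a point as $\bar c=f(w,b)$ with $b\in K^m$. By Fact \ref{fact:rank}(3), the set $\{b'\in K^m:f(w,b')=\bar c\}$ is coded by a tuple from $K$, and this tuple is interdefinable with $\bar c$ over $w$.

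The pair $(v,u)$ is generic over $w$. So by compactness there are a $w$-definable generic set $Z'_w\subseteq K\times U$ and a $w$-definable injection
\[
\iota_w:\bar C|_{\{e\}\times Z'_w}\to K^N.
\]
After replacing $\iota_w(\bar c)$ by the tuple $(\iota_w(\bar cg))_{g\in\bar G}$, we may assume that $\iota_w$ is equivariant for an action of $\bar G$ on $K^N$ by permutations of coordinates.

Now let $w$ range over the $\emptyset$-definable set of all parameters for which the same formulas define a generic set and an equivariant injection over the first entry of $w$. The first entries form a generic subset of $K$. By Lemma \ref{lem:integers} they include infinitely many natural numbers.

Let $X_w$ be the image of $\iota_w$. It has rank $k=\rk(K\times U)$, and we use the function $\nu$ of Lemma \ref{lem:count} for this $k$. As $X_w$ is $\bar G$-invariant, $\nu(X_w,a)$ is the same for all $a\in X_w$ over a given $z\in Z'_w$. Let $Z_w$ be the set of $z\in Z_w'$ for which this number is not divisible by $|\bar G|$. The sets $Z_w$ form a definable family.

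Suppose that the first entry of $w$ is $n\in\N$. Outside the finitely many values $v\in\{0,\dots,n\}$, the map $q_n$ trivializes $\bar C$. So there is a $w$-definable $X\subseteq X_w$ whose translates $Xg$, $g\in\bar G$, are pairwise disjoint and cover $X_w$ up to a set of rank less than $k$. By Lemma \ref{lem:count}(2) and (3), every $a\in X_w$ satisfies
\[
\nu(X_w,a)=\sum_{g\in\bar G}\nu(Xg,a)=\sum_{g\in\bar G}\nu(X,ag^{-1}).\tag{$\dagger$}
\]
If $a$ has rank $k$ over $w$, then it lies in exactly one $Xg$. By Lemma \ref{lem:count}(4) the middle sum is then $|\bar G|\,\mathrm d(X)-1$. Hence $Z_w$ is generic.

On the other hand, for \emph{every} $z\in Z_w$, equation $(\dagger)$ shows that the definable function $\nu(X,\cdot)$ is not constant on the fibre over $z$. The points at which it attains its minimum on each fibre give a splitting of $\bar C$, and so of $C$, over $\{n\}\times Z_w$. This happens for infinitely many $n$. It contradicts Lemma \ref{lem:nosplit}(1), applied to the subfamily of those $Z_w$ which are generic.
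\end{proof}

\subsection{Proof of Theorem A}
In the setting of the previous subsection, let $\Gamma=\Aut(\fN/K)$ be the group fixing $K$ pointwise. Since $\fN^{\mathrm{eq}}\subseteq\acl(K)$, the orbits of $\Gamma$ are finite. For the same reason, for any set $B$, the points fixed by $\Aut(\fN/KB)$ are exactly those of $\dcl(KB)$.

Fix a generic $y=(e,v,u)\in Y$ and a point $c\in C_y$. The group $\Gamma$ fixes $y$ and commutes with the action of $G$. So the rule
\[
\sigma(c)=c\,\chi(\sigma)
\]
defines a homomorphism $\chi:\Gamma\to G$.

\begin{lem}\label{lem:onto}
Let $\Gamma_e=\Aut(\fN/K\cup\acl(e))$. Then $\chi(\Gamma_e)=G$.
\end{lem}
\begin{proof}
Put $H=\chi(\Gamma_e)$, so that the $\Gamma_e$-orbit of $c$ is $cH$. Let $g\in G$. Both $c$ and $cg$ are generic in $C$, so by Lemma \ref{lem:nosplit}(2) some automorphism $\beta$ of $\fN$ sends $c$ to $cg$. It fixes $e$, and so it normalizes $\Gamma_e$. The $\Gamma_e$-orbit of $cg$ is therefore $\beta(cH)=cgH$. This orbit is also $cHg$. Hence $H$ is normal in $G$.

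The point $cH$ of $C_y/H$ is fixed by $\Gamma_e$, so it lies in $\dcl(K\cup\acl(e))$. By Proposition \ref{prop:notinternal}, $H=G$.
\end{proof}

\begin{thm}\label{thm:negative}
If a $(G,V)$-structure is interpretable in a strongly minimal theory, then $G$ is nilpotent.
\end{thm}
\begin{proof}
Take $\fN$ strongly minimal. For an element $a$ of its home sort, let $\bar a$ enumerate the orbit $\Gamma a$, and let $N_a=\Aut(\fN/K\bar a)$. This is a normal subgroup of $\Gamma$. The finite set $\Gamma a$ is invariant under $\Aut(\fN/a)$, because this group normalizes $\Gamma$. So $\bar a\in\acl(a)$.

\paragraph{Claim.} $\chi(N_a)=G$ for every $a$ in the home sort.

If $a\in\acl(e)$, then $\Gamma_e\subseteq N_a$, and Lemma \ref{lem:onto} applies. So assume that $a\notin\acl(e)$, and suppose that $H=\chi(N_a)\neq G$. Since $\chi$ is onto, $H$ is normal in $G$.

The point $cH$ is fixed by $N_a$. So $cH=f(\bar a,b)$, where $b\in K^m$ and $f$ is a $\emptyset$-definable function into $C/H$, which we may take to be total. Choose $\sigma\in\Gamma$ with $\chi(\sigma)\notin H$. Then $\sigma(\bar a)=\bar a^{\varepsilon}$ for a permutation $\varepsilon$ of the coordinates, and
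\[
f(\bar a^\varepsilon,b)=\sigma(cH)\neq f(\bar a,b).
\]
The type of $\bar a$ has rank $1$, and we have named a model. So it is the generic type of a $\emptyset$-definable strongly minimal set $Q$. For $e'\in K$, let $Q_{e'}$ be the set of $\bar x\in Q$ for which there is $b'\in K^m$ such that
\begin{itemize}
\item $f(\bar x,b')$ lies over a point of $Y$ with first coordinate $e'$, and
\item $f(\bar x^\varepsilon,b')\neq f(\bar x,b')$.
\end{itemize}
We have $\bar a\in Q_e$ and $\bar a\notin\acl(e)$, so $Q_e$ is infinite. This is a definable condition on the generic element $e$. By Lemma \ref{lem:integers}, $Q_n$ is infinite for some $n\in\N$.

As $Q_n$ is a $\emptyset$-definable infinite subset of $Q$, it contains $\bar a$. Let $b'$ witness this. The point $f(\bar a,b')$ lies over $\{n\}\times K\times U$, so $q_n$ shows that it belongs to $\dcl(K)$. Therefore
\[
f(\bar a^\varepsilon,b')=\sigma(f(\bar a,b'))=f(\bar a,b'),
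\]
contrary to the choice of $b'$. This proves the claim.

\medskip
Choose $a_1,\dots,a_j$ in the home sort with $c\in\dcl(a_1,\dots,a_j)$. Then $\chi$ is trivial on $N_{a_1}\cap\dots\cap N_{a_j}$. The groups $N_{a_i}$ are normal in $\Gamma$, so this intersection contains the iterated commutator subgroup $[\dots[N_{a_1},N_{a_2}],\dots,N_{a_j}]$. By the claim, $\chi$ maps that subgroup onto $\gamma_j(G)$. Hence $\gamma_j(G)=1$.
\end{proof}

\begin{exm}\label{exm:s3}
The maps $x\mapsto1/x$ and $x\mapsto1-x$ generate an action of $S_3$ on the projective line. The points with trivial stabilizer form a cofinite subset $V$ of the affine line. By Lemma \ref{lem:lift}, the theory of an $(S_3,V)$-structure is an $S_3$-cover of $\ACF$ of rank $3$. In particular it is almost strongly minimal. By Theorem \ref{thm:negative}, it is not interpretable in any strongly minimal theory.
\end{exm}

\begin{proof}[Proof of Theorem A]
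Theorem \ref{thm:positive} gives $1\Rightarrow2$. The implication $2\Rightarrow3$ holds because $\ACF$ has the DMP \cite{Hr92}. Lemma \ref{lem:lift} and Theorem \ref{thm:negative} give $3\Rightarrow1$. The last assertion is Example \ref{exm:s3}.
\end{proof}

\subsection{Proof of Theorem B}
A single cover of prime order is interpretable in a strongly minimal set, by Theorem \ref{thm:positive}. We now use a colored field to place covers of all prime orders inside one structure of rank $2$.

Let $K$ be a colored field for $r=4$ and $t=13$, with the algebraic numbers named. Let $D$ be a torsor over $K$ for the group $K^\times$. For $y\in K^4$ put
\[
L_y=\Big(\prod_{j=1}^{13}D_{f_j(y)}\Big)\Big/\Big\{(a_j)\in(K^\times)^{13}:\ \prod_ja_j=1\Big\}.
\]
The group $K^\times$ acts regularly on $L_y$.

For each prime $\ell$, let the group $\mu_\ell$ of $\ell$-th roots of unity act on $V=K^\times$, so that $\theta(x)=x^\ell$ and $U=K^\times$. Identify the corresponding set $Y$ with
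\[
Y^\ell=K\times K\times K^\times\times\{\ell\}\subseteq K^4.
\]
For each $y\in Y^\ell$ choose one $\mu_\ell$-orbit $C^\ell_y\subseteq L_y$. Then choose maps $q^\ell_n$ which make $(K,C^\ell)$ a $(\mu_\ell,V)$-structure, where $C^\ell=\bigcup_yC^\ell_y$. Let $\mathbb T$ be the theory of $(K,D)$ with all the sets $C^\ell$ and maps $q_n^\ell$, these being given by relations on $K^4\times D^{13}$. Since $K$ is a quotient of $D$, we may regard $D$ as the home sort.

\begin{lem}\label{lem:categorical}
$\mathbb T$ is uncountably categorical, and $D$ has rank $2$.
\end{lem}
\begin{proof}
Let $(K,D)$ be a monster model and $(K_0,D_0)$ a countable elementary submodel. Let $d,d'\in D$ lie over points $x_0,x_0'\notin K_0$. We first show that $d$ and $d'$ are conjugate over $K_0D_0$.

Take an automorphism $\sigma$ of the colored field over $K_0$ with $\sigma(x_0)=x_0'$. Call a bijection $\alpha$ between two fibres \textit{semilinear} if $\alpha(az)=\sigma(a)\alpha(z)$ for all $a\in K^\times$. By Lemma \ref{lem:lift}, $\sigma$ lifts to each $C^\ell$, fixing the points of the submodel. As $\sigma$ fixes $\mu_\ell$, the lift extends uniquely to semilinear maps $\beta_y:L_y\to L_{\sigma(y)}$ for $y\in Y^\ell$.

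Choose semilinear maps $\alpha_x:D_x\to D_{\sigma(x)}$, for $x\in K$, which fix the points of $D_0$ and send $d$ to $d'$. For $y\in\bigcup_\ell Y^\ell$ they induce a semilinear map $L_y\to L_{\sigma(y)}$, and $\beta_y$ is $\kappa_y$ times this map for some $\kappa_y\in K^\times$. If $y\in K_0^4$, then $\kappa_y=1$.

Let $\Lambda$ be the free abelian group on $K$ modulo the generators in $K_0\cup\{x_0\}$. Consider the elements
\[
z_y=\sum_j[f_j(y)]\in\Lambda,\qquad y\in K^4\setminus K_0^4.
\]
By Proposition \ref{prop:private}, any finite non-empty set of such $y$ has a member with at least two private indices. One of the two private values differs from $x_0$. Hence the $z_y$ are linearly independent over $\mathbb Z$. Since $K^\times$ is divisible, there is a homomorphism $\eta:\Lambda\to K^\times$ with $\eta(z_y)=\kappa_y$ for all $y\in\bigcup_\ell Y^\ell\setminus K_0^4$. The maps $\eta([x])\alpha_x$ induce $\beta_y$ on $L_y$ for every $y\in\bigcup_\ell Y^\ell$. Together with $\sigma$ they form an automorphism over $K_0D_0$ which sends $d$ to $d'$.

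It follows that $K$ is strongly minimal, and that the points of $D$ not lying over $K_0$ realize a single type over $K_0D_0$. A point lying over $K_0$ is interdefinable over $D_0$ with an element of $K$. So $\mathbb T$ is $\omega$-stable.

No proper elementary submodel of a model contains its sort $K$, because the fibres of $D$ are orbits of $K^\times$. Hence each model is prime and minimal over its strongly minimal sort $K$, and is determined by the dimension of $K$. So $\mathbb T$ is uncountably categorical. Each fibre of $D\to K$ is in definable bijection with $K^\times$, and additivity of rank gives $\rk D=2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
In view of Lemma \ref{lem:categorical}, it remains to show that $\mathbb T$ is not interpretable in an almost strongly minimal theory. Suppose that it is, and let $\fN$ be a monster model of that theory. Name a small elementary submodel over which all the data are defined and $\fN^{\mathrm{eq}}\subseteq\acl(K)$.

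By compactness there is $m$ such that every element of the finitely many home sorts of $\fN$ has at most $m$ conjugates over $K$. Therefore $\Gamma=\Aut(\fN/K)$ has exponent dividing $m!$. Choose a prime $\ell>m$. Applied to the $(\mu_\ell,V)$-structure $(K,C^\ell)$, Lemma \ref{lem:onto} gives a homomorphism from $\Gamma$ onto $\mu_\ell$. This is impossible, since $\ell$ does not divide $m!$.
\end{proof}

\end{document}
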